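\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\E}{\mathbb E}
\newcommand{\OK}{\mathcal O}
\newcommand{\Nm}{\mathrm N}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\onep}{1_{\mathrm{prime}}}
\newcommand{\cor}{\operatorname{cor}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

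\title{Primes of the form $p^2+nq^2$ via degree lowering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\equiv 0$ or $4 \pmod 6$. Green and Sawhney found the asymptotic number of pairs of primes $p,q$ for which $p^2+nq^2$ is prime. We give a short proof of their theorem, with the same error term.

The original argument controls the Type II sums by a Gowers norm of very high order, and so depends on the quasipolynomial inverse theorem and on the theory of nilsequences. We show, using the Cauchy--Schwarz inequality and Weyl's inequality, that these sums are controlled by a single Fourier coefficient. Vinogradov's estimate for exponential sums over primes is then sufficient.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simpler proof of the following theorem \cite[Theorem 1.1]{GS}.

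\begin{theorem}[Green--Sawhney]\label{main}
Let $n\ge1$ be congruent to $0$ or $4$ modulo $6$, and let $W\in C_0^\infty(\R^2)$. For $N\ge3$,
\[
\sum_{x,y\in\Z}\Lambda(x)\Lambda(y)\Lambda(x^2+ny^2)W\Big(\frac xN,\frac yN\Big)
=\kappa_nN^2\int_{\R^2}W+O_{W,n}\Big(\frac{N^2(\log\log N)^2}{\log N}\Big),
\]
where
\[
\kappa_n=\lim_{T\to\infty}\prod_{p\le T}\sigma_p,\qquad
\sigma_p=\begin{cases}p(p-3)/(p-1)^2&\text{if }(-n\mid p)=1,\\ p/(p-1)&\text{otherwise.}\end{cases}
\]
Consequently $p^2+nq^2$ is prime for infinitely many pairs of primes $p,q$.
\end{theorem}

\begin{remarks}
The function $\Lambda$ is extended evenly to $\Z$, with $\Lambda(0)=0$. The symbol $(-n\mid p)$ is zero when $p\mid n$, and in particular when $p=2$. The product converges because $\sigma_p=1-(-n\mid p)/p+O(p^{-2})$ for $p\nmid n$. It is positive because the hypothesis on $n$ excludes $(-n\mid3)=1$. The last assertion follows, since proper prime powers contribute $O(N^{3/2+o(1)})$.
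\end{remarks}

\subsection{Prior results}
Fouvry and Iwaniec \cite{FoI} counted the primes $x^2+y^2$ with $x$ prime. Friedlander and Iwaniec \cite{FrI} conjectured the case $n=4$ of Theorem \ref{main}, and proved a lower bound in which one of the two variables is only an almost prime.

Green and Sawhney \cite{GS} sieve in $\Q(\sqrt{-n})$. They use the concatenation theorems of Kuca \cite{Kuca} and of Kravitz, Kuca and Leng \cite{KKL} to bound their Type II sums by the Gowers $U^k$-norm, with $k$ about $2^{347}$. They then need the primes to be $U^k$-uniform with a saving of a large power of $\log N$. This comes from work of Leng \cite{Leng} and of Tao and Ter\"av\"ainen \cite{TT}, and rests on the quasipolynomial inverse theorem of Leng, Sah and Sawhney \cite{LSS}. For Type I sums, \cite{GS} records an observation of Merikoski that linear phases are the only obstruction. We prove that the same is true for Type II sums.

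Achenjang and Woo \cite{AW} extend the theorem to any number of linear forms, using the same machinery. Green and Peluse \cite{GP} control a related average, in which the multipliers have size $N^{o(1)}$, by the $U^3$-norm. We know of no earlier proof of Theorem \ref{main} that avoids the inverse theory of the higher Gowers norms.

Much of our argument is borrowed. We keep the framework of \cite{GS}, namely product weights on ideals, the Type I and II ranges of Duke, Friedlander and Iwaniec \cite{DFI}, and an upper bound sieve for products of two primes of similar size. Degree lowering, including the interchange in Lemma \ref{interchange}, is a method of Peluse \cite{Pel} and of Peluse and Prendiville \cite{PP}. Grimmelt and Ter\"av\"ainen \cite{GrT} have applied it to linear patterns with varying coefficients. Lemma \ref{duplicate} is the basic step of \cite{Kuca,KKL}, and goes back to ideas of Tao and Ziegler \cite{TZ}. Herr and Kwak \cite{HK} relate counts of rectangles in $\Z^2$ to Gowers norms, as we do in Lemma \ref{three}(a). The new ingredient is the class of \emph{split families}, which makes degree lowering possible in this problem.

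\subsection{Outline of the argument}
Put $\omega=\sqrt{-n}$. We sum a weight $F(x+y\omega)=f(x)g(y)$ over primes of $\Q(\omega)$, where one of $f,g$ is the difference between $\Lambda$ and a simple approximant. After sieving, the main task is to show that
\[
\Phi(w)=\E_z\,\alpha_zF(zw)=\E_z\,\alpha_z\,f(ac-nbd)\,g(ad+bc)\qquad(z=a+b\omega,\ w=c+d\omega)
\]
is small on average, whatever the bounded coefficients $\alpha_z$.

Differencing $F(zw)$ in the variable $c$, with step $k$, differences $f$ with step $ak$ and $g$ with step $bk$. After any number of such operations we therefore have a family of the form
\[
f_a(ac-nbd)\,g_b(ad+bc),
\]
where the function $f_a$ does not depend on $b$ and $g_b$ does not depend on $a$. We call such a family split. We prove three facts about a function $\chi(w)$ that correlates with many members of a split family.
\begin{enumerate}
\item[(a)] It has large $U^5$-norm.
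\item[(b)] If it has the form $e(\theta c)\gamma(d)$, then it has a large Fourier coefficient.
\item[(c)] If it is a linear phase, then its frequency is close to a rational point of small denominator.
\end{enumerate}
The splitting is needed for (c). It lets us vary $b$ while $f_a$ stays fixed, and Weyl's inequality then applies because $|z|^2$ is quadratic in $b$.

If $\Phi$ is large, then it has large $U^5$-norm by (a). We may take four of the five differences in the variable $c$. Facts (b) and (c) allow us to remove these one at a time, until $\Phi$ itself has a large Fourier coefficient. The proof of (c) then shows that $f$ and $g$ have one too.

The rest of the argument is also shorter than in \cite{GS}. Ramar\'e's identity replaces the Buchstab decompositions. Since only Fourier uniformity is needed, the approximant to $\Lambda$ can be built from moduli of size $(\log N)^{O(1)}$, and exceptional characters need no separate treatment.

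Apart from basic facts about quadratic fields, we quote five classical results: the Siegel--Walfisz theorem, Vinogradov's estimate, Selberg's upper bound sieve, a standard consequence of Weyl's inequality (Lemma \ref{weyl}), and Mitsui's prime number theorem (Theorem \ref{mitsui}). No result of \cite{GS} is assumed.

\subsection{Organization}
Section \ref{field} fixes the arithmetic setting and Section \ref{sieve} contains the sieve. Section \ref{frame} deduces Theorem \ref{main} from three propositions. After some preliminaries in Section \ref{box}, we prove these in Sections \ref{secI} (Type I), \ref{secII} (Type II) and \ref{secmain} (the main term). Sections \ref{box}--\ref{secII} make no reference to primes.

\subsection{Notation}
Implied constants may depend on $n$ and $W$. We take $N$ large and put
\[
L=\log N,\qquad X=(n+1)N^2.
\]
We write $[T]=\Z\cap[1,T]$, $[\pm T]=\Z\cap[-T,T]$ and $e(\theta)=e^{2\pi i\theta}$. The distance from $\theta$ to $\Z$ is $\|\theta\|$, and $\E$ denotes an average. A function is $1$-bounded if its modulus is at most $1$. For finitely supported $f:\Z\to\CC$ we set $\hat f(\theta)=\sum_xf(x)e(-\theta x)$. We identify $c+d\omega\in\Z[\omega]$ with $(c,d)\in\Z^2$, so that $\xi\cdot(c+d\omega)=\xi_1c+\xi_2d$.

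\section{The field and the weights}\label{field}

Let $K=\Q(\omega)\subset\CC$ and let $\OK$ be its ring of integers, so that $2n\OK\subseteq\Z[\omega]\subseteq\OK$. Ideals are non-zero and integral unless we say otherwise, $\mf p$ denotes a prime ideal, and $\ast$ between functions on ideals is Dirichlet convolution. There are $O(T)$ ideals of norm at most $T$, and at most $\tau(m)$ of norm $m$. Mertens' estimate holds in the form
\[
\sum_{\Nm\mf p\le T}\frac1{\Nm\mf p}=\log\log T+\mathrm{const}+O\Big(\frac1{\log T}\Big).
\]

Let $\onep$ be the indicator function of the prime ideals, and let $\rho_T$ be that of the ideals with no prime factor of norm at most $T$. For $f,g$ supported on $[N]$ and a function $h$ on ideals, put
\[
S(f,g;h)=\sum_{x,y}f(x)g(y)h(x+y\omega),
\]
where an element stands for the ideal it generates. An ideal has at most six generators, so for $1$-bounded $f,g$ we have
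\begin{equation}\label{trivial}
|S(f,g;h)|\le6\sum_{\Nm\mf n\le X}|h(\mf n)|.
\end{equation}

Let $\varpi(d)$ be the proportion of pairs $(x,y)$ modulo $d$ with $d\mid xy(x^2+ny^2)$. This is a multiplicative function. Modulo a prime $p$, the number of other pairs is $(p-1)^2$ if $p\mid n$, and $(p-1)(p-2-(-n\mid p))$ if not. Hence
\begin{equation}\label{local}
1-\varpi(p)=\sigma_p(1-1/p)^3>0,\qquad \varpi(p)\le4/p.
\end{equation}

\section{Sieve reduction to Type I and Type II sums}\label{sieve}

Let $C_0\ge1$ be a constant, to be chosen in terms of $n$ in Section \ref{conclude}, and set
\begin{equation}\label{params}
U=L^{C_0},\qquad D=U^{\log U},\qquad V=N/(UD).
\end{equation}
Thus $\log(N/V)\ll(\log L)^2$. We use $\rho_V$ as a substitute for $\onep$.

\subsection{A sieve identity}

\begin{definition}
A pair $f,g$ satisfies \emph{Type I with saving $\eta$} if $|S(f,g;\alpha\ast1)|\le\eta N^2$ for all $1$-bounded $\alpha$ supported on $\Nm\mf a\le N/U$. It satisfies \emph{Type II with saving $\eta$} if $|S(f,g;\alpha\ast\beta)|\le\eta N^2$ for all $1$-bounded $\alpha,\beta$ with $\alpha$ supported on $U<\Nm\mf a\le X^{1/3}$.
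\end{definition}

\begin{lemma}\label{identity}
If $f,g$ are $1$-bounded, supported on $[N]$, and satisfy Type I and Type II with saving $\eta$, then $S(f,g;\rho_V)\ll(\eta+U^{-1/2})N^2$.
\end{lemma}

\begin{proof}
Abbreviate $S(f,g;h)$ to $S(h)$, and consider only ideals of norm at most $X$. Put $Y=X^{1/3}$. Let $\mc P$ and $\mc Q$ be the sets of primes with norm in $(U,Y]$ and $(Y,V]$ respectively, and let $\lambda=1_{\{\OK\}}-1_{\mc Q}$. An ideal has at most two prime factors of norm exceeding $Y$, so convolution with $\lambda$ increases sup norms by a factor of at most $3$. For the same reason,
\[
(\lambda\ast\rho_Y)(\mf n)=\rho_Y(\mf n)\big(1-\#\{\mf p\in\mc Q:\mf p\mid\mf n\}\big)
\]
equals $\rho_V(\mf n)$ unless $\mf n$ is a product of two primes in $\mc Q$. By \eqref{trivial}, $S(\rho_V)=S(\lambda\ast\rho_Y)+O(V^2)$.

Next put $\beta(\mf m)=\rho_U(\mf m)/(1+\#\{\mf p\in\mc P:\mf p\mid\mf m\})$. Ramar\'e's identity
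\[
\rho_Y=\rho_U-1_{\mc P}\ast\beta
\]
holds at every ideal not divisible by the square of a prime in $\mc P$. Indeed, if such an ideal $\mf n$ has $j\ge1$ prime factors in $\mc P$, the convolution consists of $j$ terms equal to $\rho_U(\mf n)/j$. There are $O(X/U)$ other ideals, and at these the two sides differ by at most $1$. After convolution with $\lambda$ the discrepancy is still bounded and supported on these ideals. The Type II hypothesis bounds $S(1_{\mc P}\ast(\beta\ast\lambda))$, so
\[
S(\rho_V)=S(\lambda\ast\rho_U)+O\big((\eta+U^{-1})N^2\big).
\]

Finally, $\rho_U=(\mu'+\mu'')\ast1$, where $\mu'+\mu''$ is the M\"obius function restricted to products of primes of norm at most $U$, and $\mu'$ is the part supported on $\Nm\mf d\le D$. The function $\lambda\ast\mu'$ is $1$-bounded and supported on norms at most $VD=N/U$, so $|S(\lambda\ast\mu'\ast1)|\le\eta N^2$. By \eqref{trivial} and Rankin's trick with exponent $1/\log U$,
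\[
S(\mu''\ast\lambda\ast1)\ll X\sum_{\mf d}\frac{|\mu''(\mf d)|}{\Nm\mf d}
\le XD^{-1/\log U}\prod_{\Nm\mf p\le U}\Big(1+\frac3{\Nm\mf p}\Big)\ll\frac{X(\log U)^3}U.\qedhere
\]
\end{proof}

\subsection{Products of two primes}
We use Selberg's sieve in the following form \cite[Chapters 3 and 4]{HR}. Suppose that a finite sequence of integers has $\varpi(d)\mc X+r_d$ terms divisible by $d$, for each squarefree $d<Z^2$, where $\varpi$ is multiplicative with $\varpi(p)\le4/p$ and $\varpi(p)<1$. Then the number of terms with no prime factor below $Z$ is
\begin{equation}\label{selberg}
\ll_\varpi\mc X\prod_{p<Z}(1-\varpi(p))+\sum_{d<Z^2}\mu^2(d)\tau_3(d)|r_d|.
\end{equation}

\begin{lemma}\label{semi}
We have $\displaystyle\sum_{x,y\in[N]}\Lambda(x)\Lambda(y)\,|(\rho_V-\onep)(x+y\omega)|\ll N^2(\log L)^2/L^2$.
\end{lemma}

\begin{proof}
Put $Z=N^{1/20}$. We may discard the pairs with $x^2+ny^2\le V$, and those in which $x$ or $y$ is a power of a prime below $Z$. In each remaining non-zero term, $(x+y\omega)$ is a product of two primes of norm exceeding $V$. So $xy(x^2+ny^2)$ has no prime factor below $Z$, and $x+y\omega$ lies in some $\mf p$ with $V<\Nm\mf p\le X^{1/2}$.

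Fix $\mf p$. The lattice $\Gamma=\mf p\cap\Z[\omega]$ has index $\Nm\mf p$ in $\Z[\omega]$, and its non-zero vectors have length $\gg(\Nm\mf p)^{1/2}$. For $d<Z^2$, each residue class modulo $d$ meets $\Gamma$ in a coset of $d\Gamma$, which has $N^2/(d^2\Nm\mf p)+O(NV^{-1/2})$ points in $[N]^2$. We may therefore apply \eqref{selberg} to the values of $xy(x^2+ny^2)$ on $\Gamma\cap[N]^2$, with $\mc X=N^2/\Nm\mf p\gg N$ and $r_d\ll d^2NV^{-1/2}$. The remainders total $O(N^{4/5+o(1)})$. By \eqref{local}, there are $O(N^2L^{-3}/\Nm\mf p)$ surviving points. Each has weight at most $L^2$, and $\sum_{\mf p}1/\Nm\mf p\ll(\log L)^2/L$ by Mertens' estimate.
\end{proof}

\section{Fourier uniformity and the main proof framework}\label{frame}

\subsection{Reduction to boxes}
For $1\le N_1,N_2\le N$ put
\[
\mc B=[1,N_1]\times[1,N_2],\qquad J=\iint_{\mc B}\frac{dx\,dy}{\log(x^2+ny^2)}.
\]

\begin{proposition}\label{boxes}
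Uniformly in $N_1$ and $N_2$,
\[
\sum_{(x,y)\in\mc B}\Lambda(x)\Lambda(y)\onep(x+y\omega)=\kappa_nJ+O\big(N^2(\log L)^2/L^2\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{boxes}]
After rescaling, $W$ is supported in $(-1,1)^2$. By symmetry it is enough to treat the quadrant $x,y\ge1$. We have $\Lambda(x^2+ny^2)=\log(x^2+ny^2)\onep(x+y\omega)$ unless $x^2+ny^2$ is a proper prime power, which happens for $O(N^{1+o(1)})$ pairs. The function $W_1(x,y)=W(x/N,y/N)\log(x^2+ny^2)$ satisfies
\[
W_1(x,y)=\iint_{[1,N]^2}1_{x\le N_1}1_{y\le N_2}\,\partial_1\partial_2W_1(N_1,N_2)\,dN_1\,dN_2.
\]
Moreover $\partial_1\partial_2W_1\ll LN^{-2}+(N_1+N_2)^{-2}$, which has integral $O(L)$. Integrating Proposition \ref{boxes} against $\partial_1\partial_2W_1$, we find that the quadrant contributes
\[
\kappa_n\iint_{[1,N]^2}W(x/N,y/N)\,dx\,dy+O\big(N^2(\log L)^2/L\big).
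\]
Extending the integral to $[0,N]^2$ changes it by $O(N)$.
\end{proof}

\subsection{Type I and II sums and Fourier coefficients}
For an integer $A\ge1$ let
\[
\mc Z_A=\{a+b\omega\in\Z[\omega]:A/2<\max(|a|,|b|)\le A\}.
\]
In the next three statements $f,g$ are $1$-bounded and supported on $[N]$, and $F(x+y\omega)=f(x)g(y)$. Also $0<\delta<1/2$, the variable $w$ runs over $\Z[\omega]$, and $C_1$ is a large constant depending only on $n$.

\begin{proposition}[Type I]\label{typeI}
Let $\delta^{-C_1}\le A\le\delta^{C_1}N^{1/2}$ and $\xi\in\R^2$. If
\[
\sum_{z\in\mc Z_A}\Big|\sum_wF(zw)e(\xi\cdot w)\Big|\ge\delta N^2,
\]
then $\|\hat f\|_\infty,\|\hat g\|_\infty\ge\delta^{C_1}N$.
\end{proposition}

\begin{proposition}[Type II]\label{typeII}
Let $\delta^{-C_1}\le A\le N^{1/3}$, and let $\beta:\Z[\omega]\to\CC$ be $1$-bounded. If
\[
\sum_{z\in\mc Z_A}\Big|\sum_w\beta(w)F(zw)\Big|\ge\delta N^2,
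\]
then $\|\hat f\|_\infty,\|\hat g\|_\infty\ge\delta^{C_1}N$.
\end{proposition}

\begin{corollary}\label{ideals}
If $\min(\|\hat f\|_\infty,\|\hat g\|_\infty)\le N/U^2$, then $f,g$ satisfy Type I and Type II with saving $O(LU^{-1/(3C_1)})$.
\end{corollary}

\begin{proof}
Extend $F$ by zero to $K$, so that
\[
S(f,g;\alpha\ast\beta)=\sum_{\mf a}\alpha(\mf a)\sum_{0\ne\gamma\in\mf a}\beta(\gamma\mf a^{-1})F(\gamma).
\]
The indicator function of a subgroup of finite index in $\Z^2$ is an average of additive characters. So when $\beta=1$ the inner sum is at most $\|\hat f\|_\infty\|\hat g\|_\infty\le N^2/U^2$ in modulus, and the ideals with $\Nm\mf a\le U$ contribute $O(N^2/U)$.

Divide the other $\mf a$ into ideal classes. Fix an ideal $\mf c$ in a given class and an integer $M\ge1$ with $M\mf c,M\mf c^{-1}\subseteq\Z[\omega]$. For each $\mf a$ in the class choose $z\in M\mf c^{-1}$ with $\mf a=(z/M)\mf c$. Then $|z|^2\asymp\Nm\mf a$. The elements of $\mf a$ are the numbers $\gamma=zw/M^2$ with $w\in M\mf c$, and $\gamma\mf a^{-1}=(w/M)\mf c^{-1}$ depends only on $w$.

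The function $F(\cdot/M^2)$ is formed from dilates of $f$ and $g$, and dilation does not change $\|\hat f\|_\infty$ or $\|\hat g\|_\infty$. Apply the two propositions to these dilates, with $N$ replaced by a large constant multiple of itself, with $\delta=U^{-1/(3C_1)}$, and with $A$ running over $O(L)$ powers of two. In the Type I case, first expand $1_{M\mf c}(w)$ in characters. We have $U^{1/2}\ll A\ll(N/U)^{1/2}$ in that case and $U^{1/2}\ll A\ll N^{1/3}$ in the Type II case, so the conditions on $A$ hold. The conclusion of the propositions is false, so each $A$ contributes $O(\delta N^2)$.
\end{proof}

\subsection{An approximation to \texorpdfstring{$\Lambda$}{Lambda}}
Put $R=U^4$ and $s_p(x)=\frac p{p-1}(\frac1p-1_{p\mid x})$. Following Heath-Brown \cite{HB}, define
\begin{equation}\label{model}
\Lambda_R(x)=\sum_{r\le R}\mu^2(r)\prod_{p\mid r}s_p(x)=\sum_{r\le R}\frac{\mu(r)}{\phi(r)}\sum_{b\in(\Z/r\Z)^\times}e(-bx/r).
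\end{equation}
Clearly $|\Lambda_R|\le R$. We need a better pointwise bound, so we truncate and put $\Lambda^\sharp=\Lambda_R1_{|\Lambda_R|\le L}$.

\begin{lemma}\label{approx}
For every $B$ we have $\sum_{x\in[N]}|\Lambda_R(x)-\Lambda^\sharp(x)|\ll_BNL^{-B}$. Uniformly in $\theta$ and $N_1\le N$,
\[
\sum_{x\in[N_1]}(\Lambda-\Lambda^\sharp)(x)e(\theta x)\ll N/U^2.
\]
\end{lemma}

\begin{proof}
The term of \eqref{model} indexed by a squarefree $r$ has modulus $1/\phi(r/\gcd(r,x))$. Hence $\Lambda_R(x)\ll(\log R)\#\{d\le R:d\mid x\}$, and for each integer $k\ge1$,
\[
\sum_{x\in[N]}|\Lambda_R(x)|^k\ll_kN(\log R)^k\sum_{m\le R^k}\frac{\tau(m)^k}m\ll_kN(\log L)^{O_k(1)}.
\]
The first claim follows, since $|\Lambda_R-\Lambda^\sharp|\le L^{1-k}|\Lambda_R|^k$.

It remains to prove the second with $\Lambda_R$ in place of $\Lambda^\sharp$. Put $Q=R^3L^8$, and choose a reduced fraction with $q\le N/Q$ and $|\theta-a/q|\le Q/(qN)$. We claim that the exponential sums of $\Lambda_R$ and $\Lambda$ both equal
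\[
\frac{\mu(q)}{\phi(q)}\sum_{x\in[N_1]}e\big((\theta-a/q)x\big)+O(NR^{-1/2}).
\]
Note that the error term absorbs the first term when $q>R$. For $\Lambda_R$, each fraction $b/r\not\equiv a/q\pmod1$ in \eqref{model} has $\|\theta-b/r\|\ge1/(2qR)$, so these fractions contribute $O(qR^2)=O(N/R)$. For $\Lambda$ and $q\le Q$, use the Siegel--Walfisz theorem and partial summation. For $\Lambda$ and $q>Q$, use Vinogradov's bound $O((Nq^{-1/2}+N^{4/5}+(Nq)^{1/2})L^4)$. See \cite[Chapters 25 and 26]{Dav} for both estimates.
\end{proof}

\subsection{The main term}
The following is proved in Section \ref{secmain}.

\begin{proposition}\label{mainterm}
Uniformly in $N_1$ and $N_2$,
\[
\sum_{(x,y)\in\mc B}\Lambda_R(x)\Lambda_R(y)\rho_V(x+y\omega)=\kappa_nJ+O\big(N^2(\log L)^2/L^2\big).
\]
\end{proposition}

\subsection{Proof of the main theorem}\label{conclude}

\begin{proof}[Proof of Proposition \ref{boxes}]
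Take $C_0=15C_1$. By Lemma \ref{semi} we may replace $\onep$ by $\rho_V$. Write
\[
\Lambda(x)\Lambda(y)=\Lambda^\sharp(x)\Lambda^\sharp(y)+(\Lambda-\Lambda^\sharp)(x)\Lambda(y)+\Lambda^\sharp(x)(\Lambda-\Lambda^\sharp)(y).
\]
In either of the last two products, restrict the factors to $[N_1]$ and $[N_2]$ and divide each by $2L$. By Lemma \ref{approx}, the resulting pair satisfies the hypothesis of Corollary \ref{ideals}, and so satisfies Type I and II with saving $O(L^{-4})$. By Lemma \ref{identity}, these two products contribute $O(N^2/L^2)$. In the first product, Lemma \ref{approx} lets us replace $\Lambda^\sharp$ by $\Lambda_R$ at a cost of $O_B(RN^2L^{-B})$ for any $B$. Now apply Proposition \ref{mainterm}.
\end{proof}

\section{Preliminaries on box norms}\label{box}

Let $G$ be a finite abelian group, with characters written $e(\xi\cdot w)$. For functions on $G$ put $\langle\varphi,\chi\rangle=\E_w\varphi(w)\overline{\chi(w)}$, $\|\varphi\|_2^2=\langle\varphi,\varphi\rangle$ and $\hat\varphi(\xi)=\E_w\varphi(w)e(-\xi\cdot w)$. For $\bh=(h_1,\dots,h_m)$ put
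\[
\Delta_h\varphi(w)=\varphi(w+h)\overline{\varphi(w)},\qquad\Delta_{\bh}=\Delta_{h_1}\cdots\Delta_{h_m},\qquad\Sigma\bh=h_1+\dots+h_m.
\]
In Sections \ref{box}--\ref{secII}, $\mu$ denotes a probability measure and $\hat\mu(\xi)=\E_{h\sim\mu}e(-\xi\cdot h)$. We write $\mu^\circ$ for the law of the difference of two independent samples from $\mu$. A subgroup stands for its uniform measure. For a non-empty list $\mc H=(\mu_1,\dots,\mu_m)$ define
\[
[\varphi;\mc H]=\E_{h_1\sim\mu_1^\circ,\dots,h_m\sim\mu_m^\circ}\E_w\Delta_{\bh}\varphi(w).
\]
This is the $2^m$th power of a box norm. It does not depend on the order of the list, and is unchanged by translating $\varphi$. It is non-negative because $[\varphi;\mu]=\E_w|\E_{h\sim\mu}\varphi(w+h)|^2$.

Call a function $u$ \emph{degenerate in $\bh$} if it is a product of $1$-bounded functions, each independent of at least one $h_j$. If $h_1,\dots,h_m$ are independent random variables, then one application of Cauchy--Schwarz for each of them gives the usual box inequality
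\begin{equation}\label{cs}
|\E_{\bh}\Psi(\bh)u(\bh)|^{2^m}\le\E_{\bh^0,\bh^1}\prod_{\iota\in\{0,1\}^m}\mc C^{|\iota|}\Psi(\bh^\iota).
\end{equation}
Here $\bh^0,\bh^1$ are independent copies of $\bh$, $\bh^\iota=(h_1^{\iota_1},\dots,h_m^{\iota_m})$, and $\mc C$ is complex conjugation. We also have the identity
\begin{equation}\label{cube}
\prod_\iota\mc C^{|\iota|}\varphi(w+\Sigma\bh^\iota)=\Delta_{\bh^0-\bh^1}\varphi(w+\Sigma\bh^1).
\end{equation}
So for $h_j\sim\mu_j$ and $u$ degenerate in $\bh$, H\"older's inequality gives
\begin{equation}\label{gcs}
|\E_w\E_{\bh}\varphi(w+\Sigma\bh)u(w,\bh)|^{2^m}\le[\varphi;\mc H].
\end{equation}

\begin{lemma}[Changing one measure]\label{change}
Let $\varphi$ be $1$-bounded.
\begin{enumerate}
\item[\textup{(i)}] $[\varphi;\mc H,G]\le[\varphi;\mc H,\mu]\le|G|\,\|\mu\|_\infty[\varphi;\mc H,G]$.
\item[\textup{(ii)}] If $\E_i|\hat\mu_i(\xi)|^2\le\eps$ for all but $T$ frequencies $\xi$, then $\E_i[\varphi;\mc H,\mu_i]\le\eps+T[\varphi;\mc H,G]$.
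\end{enumerate}
\end{lemma}

\begin{proof}
The non-negative function $k\mapsto[\Delta_k\varphi;\mc H]$ has Fourier transform $p(\xi)=\E_{\bh}|\widehat{\Delta_{\bh}\varphi}(\xi)|^2$. Hence $0\le p(\xi)\le p(0)=[\varphi;\mc H,G]$, and $\sum_\xi p(\xi)\le1$ by Parseval. All the claims follow from
\[
[\varphi;\mc H,\mu]=\sum_k\mu^\circ(k)[\Delta_k\varphi;\mc H]=\sum_\xi|\hat\mu(\xi)|^2p(\xi).\qedhere
\]
\end{proof}

\begin{lemma}[Duplication]\label{duplicate}
Let $\varphi$ be $1$-bounded, and let each list $\mc H_i$ have length $m\ge1$. Then
\[
\big(\E_i[\varphi;\mc H_i,\mu_i]\big)^{2\cdot4^m}\le\E_{i,j}[\varphi;\mc H_i,\mc H_j,\mu_i\ast\mu_j].
\]
\end{lemma}

\begin{proof}
Separate the factor $\Delta_k\varphi(w)$ from $\Delta_{\bh}\Delta_k\varphi(w)$, conjugating if necessary. This gives
\[
[\varphi;\mc H_i,\mu_i]=\E_w\overline{\varphi(w)}\,\E_{k\sim\mu_i^\circ}\varphi(w+k)D_{i,k}(w).
\]
Here $D_{i,k}(w)$ is an average, over $\bh^0,\bh^1$ drawn from $\mc H_i$, of a product of $1$-bounded functions of the points $w+\iota\cdot(\bh^0-\bh^1)$ with $\iota\ne0$. By Cauchy--Schwarz in $w$,
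\[
\big(\E_i[\varphi;\mc H_i,\mu_i]\big)^2\le\E_{i,j}\E_{k\sim\mu_i^\circ,\,k'\sim\mu_j^\circ}\big|\E_w\varphi(w+k)\overline{\varphi(w+k')}D_{i,k}(w)\overline{D_{j,k'}(w)}\big|.
\]
Expand $D_{i,k}$ with variables $\bh^0,\bh^1$ and $D_{j,k'}$ with variables $\tilde\bh^0,\tilde\bh^1$, and replace $w$ by $w+\Sigma\bh^1+\Sigma\tilde\bh^1$. Each factor in these expansions then omits one of the $2m$ variables $\bh^1,\tilde\bh^1$. By \eqref{gcs}, the absolute value is at most $[\Delta_{k-k'}\varphi;\mc H_i,\mc H_j]^{1/4^m}$. Since $k-k'$ has law $(\mu_i\ast\mu_j)^\circ$, H\"older's inequality completes the proof.
\end{proof}

Lastly we quote a standard consequence of Weyl's inequality; see \cite[Lemmas 3.2 and 4.5]{GT}.

\begin{lemma}\label{weyl}
There is an absolute constant $C$ with the following property. Let $0<\eta<1/2$, $A\ge\eta^{-C}$ and $0<\eps\le\eta^C$. If $\|\theta_2t^2+\theta_1t+\theta_0\|\le\eps$ for at least $\eta A$ values $t\in[\pm A]$, then there is an integer $1\le r\le\eta^{-C}$ with $\|r\theta_j\|\le\eps\eta^{-C}A^{-j}$ for $j=1,2$.
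\end{lemma}

\section{Split families and Type I up to \texorpdfstring{$X^{1/2-o(1)}$}{the square root}}\label{secI}

In this section and the next, put $\mc Z=\mc Z_A$ and $H=\lfloor N/A^2\rfloor$. The hypotheses of either Proposition \ref{typeI} or Proposition \ref{typeII} give $A,H\ge\delta^{-C_1}$.

We write $s\gtrsim t$, or $t\lesssim s$, to mean $s\ge\delta^{O(1)}t$, where the exponent does not depend on $C_1$. The word \emph{many} means a proportion $\gtrsim1$. In each lemma the exponents in the conclusion depend only on $n$ and on those in the hypothesis. The argument has a bounded number of steps, so we may choose $C_1$ at the end, large in terms of all these exponents. In particular the size conditions of Lemma \ref{weyl} will always hold.

Call $\theta\in\R/\Z$ \emph{major} if $\|r\theta\|\lesssim1/(AH)$ for some positive integer $r\lesssim1$, and call a vector major if its coordinates are. We will use the Fej\'er kernel
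\[
\mc K(\theta)=|\E_{t\in[H]}e(t\theta)|^2\le\min\big(1,(H\|\theta\|)^{-2}\big).
\]

\begin{definition}
A \emph{split family} is a family of functions $(F_z)_{z\in\mc Z}$ on $\Z[\omega]$ of the form
\[
F_z(w)=f_a(x)g_b(y),\qquad\text{where }z=a+b\omega,\quad zw=x+y\omega,
\]
and the functions $f_a,g_b$ ($a,b\in[\pm A]$) are $1$-bounded and supported on $[N]$.
\end{definition}

Each $F_z$ is supported on the $O(HN)$ points with $|w|\le2\sqrt{n+1}\,N/A$. Everything below rests on the effect of three shifts of $w$ on the pair $(x,y)$:
\begin{equation}\label{shifts}
w+t\bar z\ \longmapsto\ (x+t|z|^2,\,y),\qquad w+t\omega\bar z\ \longmapsto\ (x,\,y+t|z|^2),\qquad w+k\ \longmapsto\ (x+ka,\,y+kb).
\end{equation}
Here $t,k\in\Z$. In coordinates, $\bar z=(a,-b)$ and $\omega\bar z=(nb,a)$.

Proposition \ref{typeI} follows from the next lemma on taking $f_a=f$ and $g_b=g$.

\begin{lemma}\label{phase}
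Let $(F_z)$ be a split family, and suppose that $\E_{z\in\mc Z}|\sum_wF_z(w)e(\xi\cdot w)|\gtrsim HN$. Then $\xi$ is major. Moreover $\|\hat f_a\|_\infty\gtrsim N$ for some $a$, and $\|\hat g_b\|_\infty\gtrsim N$ for some $b$.
\end{lemma}

\begin{proof}
The inner sum has modulus $\gtrsim HN$ for many $z$. The proportion of $z\in\mc Z$ with $\gcd(a,b)>T$ is $O(1/T)$, so many of these $z$ also have $\gcd(a,b)\lesssim1$. Fix one. Averaging over the first shift in \eqref{shifts} gives
\[
\sum_wF_z(w)e(\xi\cdot w)=\sum_wg_b(y)e(\xi\cdot w)\Psi(x),\qquad\Psi(x)=\E_{t\in[H]}f_a(x+t|z|^2)e(t\,\xi\cdot\bar z).
\]
Two distinct $w$ with the same $x$ differ by a multiple of $(nb,a)/\gcd(a,nb)$, so their values of $y$ differ by at least $|z|^2/\gcd(a,nb)$. Each $x$ therefore arises from $\lesssim H$ values of $w$ with $y\in[N]$, and so $\sum_x|\Psi(x)|\gtrsim N$. Since $\Psi$ is supported on $O(N)$ points, Cauchy--Schwarz and Parseval give
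\[
\int_0^1|\hat f_a(\theta)|^2\,\mc K(|z|^2\theta+\xi\cdot\bar z)\,d\theta=\sum_x|\Psi(x)|^2\gtrsim N.
\]

Now fix $a$ and average over $b$, which does not affect $f_a$. Recall that $\int|\hat f_a|^2\le N$. For many $a$ we obtain a set $\Theta_a$ with $\int_{\Theta_a}|\hat f_a|^2\gtrsim N$, such that each $\theta\in\Theta_a$ satisfies
\begin{equation}\label{quadratic}
\|n\theta b^2-\xi_2b+a^2\theta+a\xi_1\|\lesssim1/H\qquad\text{for many }b\in[\pm A].
\end{equation}
By Lemma \ref{weyl} there is a positive integer $r=r(a,\theta)\lesssim1$ with
\[
\|r\theta\|\lesssim1/(A^2H),\qquad\|r\xi_2\|\lesssim1/(AH).
\]
So $\xi_2$ is major. Also $\Theta_a$ has measure $\lesssim1/N$, whence $\|\hat f_a\|_\infty\gtrsim N$. Multiplying \eqref{quadratic} by $r$ gives $\|ra\xi_1\|\lesssim1/H$. A single value of $r$ serves for many $a$, so a second application of Lemma \ref{weyl} shows that $\xi_1$ is major.

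For $g_b$, repeat the argument with the second shift in \eqref{shifts}, fixing $b$ and averaging over $a$. The polynomial in \eqref{quadratic} becomes $\theta a^2+\xi_2a+nb^2\theta+nb\xi_1$, and $\theta$ is again confined to a set of measure $\lesssim1/N$.
\end{proof}

\section{Type II estimates up to \texorpdfstring{$X^{1/3}$}{the cube root}}\label{secII}

We now prove Proposition \ref{typeII}, so we have $H\ge A$. Put
\[
P=\lceil10\sqrt{n+1}\,N/A\rceil\asymp AH,\qquad G=(\Z/P\Z)^2,\qquad E=(\Z/P\Z)\times\{0\}.
\]
Members of split families are supported in $[\pm P/5]^2$, and we regard them as functions on $G$. Representing $k\in E$ by an integer of size at most $P/2$, we see that no wraparound occurs in $\Delta_kF_z$. By the third shift in \eqref{shifts},
\begin{equation}\label{closed}
\Delta_kF_z(w)=\Delta_{ka}f_a(x)\,\Delta_{kb}g_b(y).
\end{equation}
Thus \emph{differencing a split family along $E$ gives another split family}.

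For $\theta\in\frac1P\Z/\Z$ let $\mc V_\theta$ be the space of functions $e(\theta c)\gamma(d)$ on $G$. The orthogonal projection onto it is $\Pi_\theta\varphi(w)=\E_{k\in E}\varphi(w+k)e(-\theta k)$. It preserves $1$-boundedness, and it retains exactly the Fourier coefficients with $\xi_1=\theta$.

\subsection{Functions that correlate with a split family}
For $\chi:G\to\CC$ define
\[
\cor(\chi)=\sup\ \E_{z\in\mc Z}|\langle F_z,\chi(\cdot+w_0)\rangle|,
\]
where the supremum is over all split families and all $w_0\in G$.

\begin{lemma}\label{three}
Let $\chi$ be $1$-bounded, with $\cor(\chi)\gtrsim1$.
\begin{enumerate}
\item[\textup{(a)}] We have $[\chi;G,G,G,G,G]\gtrsim1$.
\item[\textup{(b)}] If $\chi$ lies in some $\mc V_\theta$, then $\|\hat\chi\|_\infty\gtrsim1$.
\item[\textup{(c)}] If $\chi$ is a multiple of $e(\xi\cdot w)$, then $\xi$ is major.
\end{enumerate}
\end{lemma}

\begin{proof}
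Part (c) is contained in Lemma \ref{phase}, since $P^2\asymp HN$. For the other parts we make two observations. Write $\mu_v$ for the law of $tv$ modulo $P$, where $t$ is uniform in $[H]$.

First, extend $\chi$ periodically to $\Z^2$. By \eqref{shifts},
\[
P^2\langle F_z,\chi\rangle=\sum_{w\in\Z^2}\E_{s,t\in[H]}\overline{\chi(w+s\bar z+t\omega\bar z)}\,f_a(x+s|z|^2)\,g_b(y+t|z|^2).
\]
Only points with $|w|\ll P$ contribute, and these cover $G$ a bounded number of times. The last two factors are degenerate in $(s,t)$. By \eqref{cs}, \eqref{cube} and H\"older's inequality, $|\langle F_z,\chi\rangle|^4\ll[\chi;\mu_{\bar z},\mu_{\omega\bar z}]$. The right side is non-negative and is unchanged by translating $\chi$, so
\begin{equation}\label{rectangles}
\E_{z\in[\pm A]^2}[\chi;\mu_{\bar z},\mu_{\omega\bar z}]\gtrsim1.
\end{equation}

Second, let $G'=(\Z/P\Z)^j$ with $j=1$ or $2$, and let $\eps\gtrsim1$. We have $|\hat\mu_v(\xi)|^2=\mc K(\xi\cdot v)$. If the average of this over $v\in[\pm A]^j$ exceeds $\eps$, then $\|\xi\cdot v\|\lesssim1/H$ for many $v$. Lemma \ref{weyl}, applied in one coordinate at a time, then shows that $\xi$ is major. Since $P\asymp AH$, the group $G'$ has $\lesssim1$ major frequencies. By Lemma \ref{change}(ii) there is $T\lesssim1$, independent of $\varphi$ and $\mc H$, such that
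\begin{equation}\label{replace}
\E_{v\in[\pm A]^j}[\varphi;\mc H,\mu_v]\le\eps+T[\varphi;\mc H,G']
\end{equation}
for all $1$-bounded $\varphi$ on $G'$. So in an average of size $\gtrsim1$ we may replace $\mu_v$ by $G'$, provided that $v$ is independent of the other measures in the list.

\smallskip\emph{Proof of} (b). For $\chi=e(\theta c)\gamma(d)$, the bound \eqref{rectangles} reads $\E_{a,b}[\gamma;\mu_{-b},\mu_a]\gtrsim1$. The variables $a$ and $b$ are independent. Two applications of \eqref{replace} give $\sum_\xi|\hat\gamma(\xi)|^4=[\gamma;\Z/P\Z,\Z/P\Z]\gtrsim1$, and (b) follows by Parseval.

\smallskip\emph{Proof of} (a). Applying Lemma \ref{duplicate} twice to \eqref{rectangles}, we obtain
\begin{equation}\label{four}
\E_{z_1,\dots,z_4\in[\pm A]^2}[\chi;\mu_{\bar z_1},\dots,\mu_{\bar z_4},\nu]\gtrsim1,\qquad\nu=\mu_{\omega\bar z_1}\ast\dots\ast\mu_{\omega\bar z_4}.
\end{equation}
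We claim that, for $0<\eps<1$, we have $\|\nu\|_\infty\ll\eps^{-2}P^{-2}$ for all but a proportion $O(\eps^2+1/A)$ of the quadruples.

Write $z_i=(a_i,b_i)$ and $\Gamma=\{\tau\in\Z^4:\sum\tau_iz_i=0\}$. This lattice has rank $2$ unless $a_1b_2=a_2b_1$, an event of probability $O(1/A)$. Let $\tau$ be a primitive vector whose largest coordinate, say $\tau_1$, has modulus $T\le A$. The equation $\sum\tau_ia_i=0$ determines $a_1$ from $a_2,a_3,a_4$, and confines these three to a proportion $1/T$ of the residue classes modulo $T$. It therefore has probability $O(1/(AT))$. The same holds independently for the $b_i$. So the probability that $\Gamma$ contains a non-zero vector of sup norm at most $\eps A$ is
\[
\ll\sum_{T\le\eps A}T^3(AT)^{-2}\ll\eps^2.
\]
For the remaining quadruples, each fibre of the map $(t_i)\mapsto\sum t_i\omega\bar z_i$ on $[H]^4$ is an $\eps A$-separated subset of a plane. Since $H\ge A$, it has $O((H/\eps A)^2)$ points. The image lies in a square of side $O(P)$, so $\|\nu\|_\infty\ll(\eps AH)^{-2}$, as claimed.

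Choose $\eps\gtrsim1$ so small that the exceptional quadruples contribute at most half of \eqref{four}. Lemma \ref{change}(i) then gives $\E_{z_1,\dots,z_4}[\chi;\mu_{\bar z_1},\dots,\mu_{\bar z_4},G]\gtrsim1$. The four remaining measures are independent, so four applications of \eqref{replace} prove (a).
\end{proof}

\subsection{Degree lowering}
Fix a split family $(F_z)$ and coefficients $|\alpha_z|\le1$, and put
\[
\Phi=\E_{z\in\mc Z}\,\alpha_zF_z.
\]
Then $|\langle\Phi,\chi\rangle|\le\cor(\chi)$ for every $\chi$. The next lemma is a substitute for this inequality when $\Phi$ has been differenced along $E$.

\begin{lemma}[Interchange]\label{interchange}
Let $1\le m\le3$. Let $\chi_{\bk}$, for $\bk\in E^m$, be $1$-bounded functions on $G$, and let $u_{\bk}(w)$ be degenerate in $\bk$. Suppose that $|\E_{\bk}\langle u_{\bk}\Delta_{\bk}\Phi,\chi_{\bk}\rangle|\gtrsim1$. Then there is a function $v_{\bk}(w)$, degenerate in $\bk$, such that $\cor(v_{\bk}\chi_{\bk})\gtrsim1$ for many $\bk$. Each $v_{\bk}$ is a product of functions $\chi_{\bk'}$ and their conjugates.
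\end{lemma}

\begin{proof}
The function $u_{\bk}\Delta_{\bk}\Phi(w)$ is $\Phi(w+\Sigma\bk)$ times a degenerate function. Expand this one copy of $\Phi$. For each $z$ and $w$, apply \eqref{cs} with $\Psi(\bk)=F_z(w+\Sigma\bk)\overline{\chi_{\bk}(w)}$. By H\"older's inequality and \eqref{cube},
\[
1\lesssim\E_{\bk^0,\bk^1}\E_z\Big|\Big\langle\Delta_{\bk^0-\bk^1}F_z(\cdot+\Sigma\bk^1),\ \prod_\iota\mc C^{|\iota|}\chi_{\bk^\iota}\Big\rangle\Big|
\le\E_{\bk^0,\bk^1}\cor\Big(\prod_\iota\mc C^{|\iota|}\chi_{\bk^\iota}\Big),
\]
where the second inequality uses \eqref{closed}. Fix $\bk^1$ so that the average over $\bk=\bk^0$ is $\gtrsim1$, and take $v_{\bk}=\prod_{\iota\ne0}\mc C^{|\iota|}\chi_{\bk^\iota}$.
\end{proof}

Write $\Box_m(\varphi)=[\varphi;E,\dots,E,G]$, with $m$ copies of $E$. For $k\in E$ we have $\E_w\Delta_k\varphi(w)=\sum_\theta\|\Pi_\theta\varphi\|_2^2\,e(\theta k)$. So for $1$-bounded $\varphi$,
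\begin{equation}\label{inverse}
\Box_1(\varphi)=\sum_\theta\|\Pi_\theta\varphi\|_2^4\le\max_\theta\,\langle\varphi,\Pi_\theta\varphi\rangle.
\end{equation}

\begin{lemma}[Degree lowering]\label{lower}
Let $1\le m\le3$. If $\Box_{m+1}(\Phi)\gtrsim1$, then $\Box_m(\Phi)\gtrsim1$.
\end{lemma}

\begin{proof}
\emph{Step 1: finding linear phases.} We have $\Box_{m+1}(\Phi)=\E_{\bk\in E^m}\Box_1(\Delta_{\bk}\Phi)$. By \eqref{inverse} there are projections $\chi_{\bk}=\Pi_{\theta(\bk)}\Delta_{\bk}\Phi$ with $\E_{\bk}\langle\Delta_{\bk}\Phi,\chi_{\bk}\rangle\gtrsim1$. Lemma \ref{interchange} provides a degenerate $u_{\bk}$ with $\cor(u_{\bk}\chi_{\bk})\gtrsim1$ for many $\bk$. Each $u_{\bk}$ lies in some space $\mc V_{\theta'(\bk)}$, and so
\[
u_{\bk}\chi_{\bk}=\Pi_{\theta(\bk)+\theta'(\bk)}(u_{\bk}\Delta_{\bk}\Phi).
\]
By Lemma \ref{three}(b), this function has a Fourier coefficient of modulus $\gtrsim1$ for many $\bk$. The same is therefore true of $u_{\bk}\Delta_{\bk}\Phi$.

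\smallskip\emph{Step 2: making the frequency constant.} Let $\chi'_{\bk}$ be a largest term in the Fourier expansion of $u_{\bk}\Delta_{\bk}\Phi$. By Step 1, $\E_{\bk}\langle u_{\bk}\Delta_{\bk}\Phi,\chi'_{\bk}\rangle\gtrsim1$. Lemma \ref{interchange} provides a degenerate $v_{\bk}$ with $\cor(v_{\bk}\chi'_{\bk})\gtrsim1$ for many $\bk$. Each $v_{\bk}$ is a multiple of a character, so $v_{\bk}\chi'_{\bk}$ is a term in the Fourier expansion of $v_{\bk}u_{\bk}\Delta_{\bk}\Phi$. For these $\bk$ it has modulus $\gtrsim1$, and its frequency is major by Lemma \ref{three}(c). There are only $\lesssim1$ major frequencies, so one of them, say $\xi$, occurs for many $\bk$.

\smallskip\emph{Step 3: returning to a box norm.} Since $m\ge1$, the function $e(-\xi\cdot w)$ is degenerate in $\bk$. Hence Step 2 gives a degenerate $u'_{\bk}$ with
\[
1\lesssim\E_{\bk}\big|\E_w\Phi(w+\Sigma\bk)u'_{\bk}(w)\big|^2=\E_{h\in G}\E_w\E_{\bk}\,\Delta_h\Phi(w+\Sigma\bk)\,\Delta_hu'_{\bk}(w).
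\]
By \eqref{gcs} and H\"older's inequality, the right side is at most $\Box_m(\Phi)^{1/2^m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{typeII}]
Take $F_z(w)=F(zw)$, and choose $\alpha_z$ of modulus $1$ so that $\alpha_z\sum_w\beta(w)F_z(w)\ge0$. The hypothesis gives $\E_{w\in G}|\Phi(w)|\gg\delta$, and so $\cor(\Phi)\ge\langle\Phi,\Phi\rangle\gtrsim1$. By Lemmas \ref{three}(a) and \ref{change}(i), $\Box_4(\Phi)\gtrsim1$. Three applications of Lemma \ref{lower} give $\Box_1(\Phi)\gtrsim1$.

By \eqref{inverse}, some projection $\chi=\Pi_\theta\Phi$ has $\cor(\chi)\ge\langle\Phi,\chi\rangle\gtrsim1$. By Lemma \ref{three}(b), $\chi$ has a Fourier coefficient of modulus $\gtrsim1$, and hence so does $\Phi$. Thus the family $F(zw)$ satisfies the hypothesis of Lemma \ref{phase} for some $\xi$, and we conclude that $\|\hat f\|_\infty,\|\hat g\|_\infty\gtrsim N$.
\end{proof}

\section{Computing the main term}\label{secmain}

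It remains to prove Proposition \ref{mainterm}. Let $h_K$, $w_K$, $d_K$ and $\psi$ be the class number, number of units, discriminant and quadratic character of $K$. Then $\psi(p)=(-n\mid p)$ for $p\nmid2n$, and
\[
c_K:=\prod_p\Big(1-\frac{\psi(p)}p\Big)^{-1}=\frac{2\pi h_K}{w_K|d_K|^{1/2}},\qquad
\phi_K(q):=|(\OK/q\OK)^\times|=q^2\prod_{p\mid q}\Big(1-\frac1p\Big)\Big(1-\frac{\psi(p)}p\Big).
\]
The first of these is the class number formula.

\subsection{Distribution in residue classes}
We use the analogue for $K$ of the Siegel--Walfisz theorem.

\begin{theorem}[Mitsui \cite{Mit}]\label{mitsui}
Let $B\ge1$ and $T\ge3$. Let $\mf a$ be an ideal, let $\gamma_0\in\OK$, and let $q\le(\log T)^B$ be a positive integer coprime to both. Let $\Omega$ be a convex subset of the disc $|\gamma|^2\le T\,\Nm\mf a$. The number of $\gamma\in\Omega\cap\mf a$ such that $\gamma\equiv\gamma_0\pmod{q\OK}$ and $\gamma\mf a^{-1}$ is prime equals
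\[
\frac{w_K}{\pi h_K\phi_K(q)\Nm\mf a}\int_\Omega\frac{d\gamma}{\log\max(2,|\gamma|^2/\Nm\mf a)}+O_{K,B}\big(T(\log T)^{-B}\big),
\]
where $d\gamma$ is area measure on $\CC$.
\end{theorem}

For the formulation with convex sets, uniform in $\mf a$, see \cite[Theorems 1.2.1 and 3.1.1]{Kai}. The primes there carry a logarithmic weight, which partial summation removes. For moduli of this size, Siegel's bound places any exceptional term inside the error.

Define
\[
\vartheta_p(x,y)=\frac{1_{p\nmid x^2+ny^2}}{(1-1/p)(1-\psi(p)/p)}.
\]

\begin{lemma}\label{classes}
There is a number $J'=J+O(N^2(\log L)^2/L^2)$ with the following property. For every $B\ge1$, every multiple $q\le L^B$ of $2n$, and every $(x_0,y_0)\in\Z^2$,
\[
\sum_{\substack{(x,y)\in\mc B\\(x,y)\equiv(x_0,y_0)\ (\mathrm{mod}\ q)}}\rho_V(x+y\omega)=\frac{J'}{c_Kq^2}\prod_{p\mid q}\vartheta_p(x_0,y_0)+O_B(N^2L^{-B}).
\]
\end{lemma}

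\begin{proof}
If $x_0^2+ny_0^2$ is not coprime to $q$, then the sum and the product both vanish. Otherwise put $q'=2nq$. Comparing covolumes, we see that $x_0+y_0\omega+q\Z[\omega]$ is a union of $q'^2|d_K|^{1/2}/(2q^2\sqrt n)$ classes modulo $q'\OK$, all coprime to $q'$. Also $d\gamma=\sqrt n\,dx\,dy$. When we sum Theorem \ref{mitsui} over these classes, the constants combine to give
\[
\frac{q'^2|d_K|^{1/2}}{2q^2}\cdot\frac{w_K}{\pi h_K\phi_K(q')}=\frac1{c_Kq^2}\prod_{p\mid q}\vartheta_p(x_0,y_0).
\]

For all but $O(N)$ ideals $\mf n$ of norm at most $X$,
\[
\rho_V(\mf n)=\onep(\mf n)+\tfrac12\#\{\mf p:V<\Nm\mf p<\Nm\mf n/V,\ \mf n\mf p^{-1}\text{ is prime}\}.
\]
The exceptions are squares of primes and ideals of norm at most $V$. For the first term, apply Theorem \ref{mitsui} with $\mf a=\OK$, $T=X$ and $\Omega=\mc B$. For the second, fix $\mf p$ and apply it with $\mf a=\mf p$ and $T=X/\Nm\mf p>V$, to the convex sets $\mc B$ and $\mc B\cap\{|\gamma|^2\le V\Nm\mf p\}$, and subtract. Since $\sum_{\mf p}1/\Nm\mf p\ll1$ in this range, we obtain the stated formula with
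\[
J'=J+\frac12\sum_{V<\Nm\mf p<X/V}\frac1{\Nm\mf p}\iint_{\mc B}\frac{1_{x^2+ny^2>V\Nm\mf p}}{\log((x^2+ny^2)/\Nm\mf p)}\,dx\,dy.
\]
Each integral here is $O(N^2/L)$, and Mertens' estimate gives $\sum_{\mf p}1/\Nm\mf p\ll(\log L)^2/L$.
\end{proof}

\subsection{The singular series}

\begin{proof}[Proof of Proposition \ref{mainterm}]
For $i,j\in\{0,1\}$ put
\[
m_p(i,j)=\E_{x,y\in\Z/p\Z}\,\vartheta_p(x,y)s_p(x)^is_p(y)^j.
\]
If $p\nmid2n$, then $\vartheta_p$ is a probability density. Under it the events $p\mid x$ and $p\mid y$ are disjoint, and each has probability $1/(p-\psi(p))=1/p+O(p^{-2})$. So $m_p(0,0)=1$ for these $p$, and the other three values of $m_p$ are $O(p^{-2})$.

Expand both copies of $\Lambda_R$ using the first formula in \eqref{model}. To the term indexed by $r_1,r_2$, apply Lemma \ref{classes} with $q=2nr_1r_2$ and $B$ large. By the Chinese remainder theorem, the sum in the proposition equals
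\[
\frac{J'}{c_K}\sum_{r_1,r_2\le R}\mu^2(r_1)\mu^2(r_2)\prod_pm_p(1_{p\mid r_1},1_{p\mid r_2})+O(N^2/L^2).
\]
The terms with $\operatorname{lcm}(r_1,r_2)=r$ contribute $O(r^{-3/2})$ to the double sum in absolute value. So removing the condition $r_1,r_2\le R$ changes that sum by $O(R^{-1/2})=O(L^{-2})$. Since $1+s_p(x)=\frac p{p-1}1_{p\nmid x}$, it follows from \eqref{local} that the completed sum is
\[
\prod_p\sum_{i,j}m_p(i,j)=\prod_p\frac{\sigma_p}{1-\psi(p)/p}=c_K\kappa_n.
\]
The total is therefore $\kappa_nJ'+O(N^2/L^2)$. This proves Proposition \ref{mainterm}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
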